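\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbX}{{\mathbb X}}
\newcommand{\bbY}{{\mathbb Y}}
\newcommand{\M}{\mathfrak M}
\newcommand{\calE}{\mathcal E}
\newcommand{\calI}{\mathcal I}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\newcommand{\calZ}{\mathcal Z}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title[The Stable Harbourne--Huneke Conjecture]
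{The Stable Harbourne--Huneke Conjecture for Finite Sets of Points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Given a homogeneous radical ideal $I$ of big height $h$ in a polynomial
ring with homogeneous maximal ideal $\M$, the stable Harbourne--Huneke
conjecture predicts $I^{(hr)}\subseteq\M^{r(h-1)}I^r$ and
$I^{(hr-h+1)}\subseteq\M^{(r-1)(h-1)}I^r$ for all large $r$. We disprove
it in every positive characteristic: the second containment fails
infinitely often for a fixed set of points. Using differential forms and
a hard Lefschetz theorem, we prove the conjecture for all reduced
subschemes of $\bbP^2$ in characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

In \cite[Conjectures 2.1 and 4.1.5]{HH}, B. Harbourne and C. Huneke
proposed two refinements of the uniform comparison between symbolic and
ordinary powers. For a homogeneous radical ideal $I$ of big height $h$ in
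$K[X_0,\dots,X_n]$, where $K$ is a field and
$\M=\langle X_0,\dots,X_n\rangle$, they read
\begin{align}
I^{(hr)} &\subseteq \M^{r(h-1)}I^r, \tag{H1}\\
I^{(hr-h+1)} &\subseteq \M^{(r-1)(h-1)}I^r. \tag{H2}
\end{align}
The second one can fail for $r=2$ (see \cite{DST}), and also for larger
$r$ if the ideal is allowed to vary with $r$ (see \cite{HS}). The
\emph{stable Harbourne--Huneke conjecture}, formulated by S. Bisui,
E. Grifo, H.T. H\`a and T.T. Nguyen in \cite[Conjecture~1.2]{BGHN}, says
that every fixed $I$ satisfies (H1) and (H2) for all $r\gg0$.

They verified it for sufficiently many general points in characteristic
zero and for several configurations coming from line arrangements.
Recently, S. Bisui, H.T. H\`a and D. Mahato \cite{BHM} proved that
$I^{(hr-h+1)}\subseteq I^r$ always holds for $r\gg0$, and that (H1) holds
for $h=2$ in characteristic zero. This leaves (H2) open, even for points
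in the plane. We show that the conjecture is false in general, and that
for points in the plane the answer depends on the characteristic.

\begin{exam}[See Examples~\ref{ex:char3} and~\ref{ex:hesse}]
Let $\bbX$ consist of twelve of the thirteen points of $\bbP^2(\bbF_3)$,
and let $\bbY\subseteq\bbP^2_{\bbC}$ be the dual Hesse configuration.
Both are the twelve triple points of nine lines, and both have the
Hilbert function $1\ 3\ 6\ 10\ 12\ 12\cdots$. The conjecture asks for
$I^{(2r-1)}\subseteq\M^{r-1}I^r$. In fact, we have
\[
\begin{array}{ll}
I_\bbY^{(2r-1)}\subseteq\M^{r}I_\bbY^r & \text{for all } r\gg0,\\[2pt]
I_\bbX^{(2r-1)}\not\subseteq\M^{r-2}I_\bbX^r & \text{for all } r\equiv2 \pmod 3.
\end{array}
\]
\end{exam}

The paper proceeds as follows. Section~2 contains a degree criterion for
containments and treats collinear sets and star configurations. In
Section~3 we disprove the conjecture for every $h\ge2$ and every positive
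characteristic not dividing~$h$ (see Thm.~\ref{thm:charp} and
Cor.~\ref{cor:charp}). The point sets are those studied in \cite{HS} and
\cite{DHN}. What is new is that they miss the exponent of $\M$ in (H2)
for infinitely many $r$, by an amount which we compute exactly and which
can be arbitrarily large.

The remaining sections concern the plane in characteristic zero. In
Section~4 we bound the degrees of the generators of an ideal of points in
terms of a divisor, or a positive current, which has multiplicity at
least two at these points. Nadel's vanishing theorem gives the bound used
in \cite{BHM}. When the degree of the current is an integer, we lower
this bound by one (see Prop.~\ref{prop:key}). For this we view linear
syzygies as differential forms, choose good representatives by means of
the hard Lefschetz theorem of \cite{DPS}, and apply Euler's relation. In
Section~5 we transfer the result to the negative part of a Zariski
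decomposition, so that it applies to limits of divisors.

Finally, in Section~6 we prove the conjecture for all homogeneous radical
ideals of $K[X_0,X_1,X_2]$ in characteristic zero (see
Cor.~\ref{cor:main}). For a finite set which is neither collinear nor a
star configuration we get more: there is an $\varepsilon>0$ such that
$I^{(m)}\subseteq\M^rI^r$ for $r\gg0$ and $m\ge(2-\varepsilon)r$ (see
Thm.~\ref{thm:main}).

Our counterexamples satisfy (H1), which we do not settle. Nor do we
decide the conjecture for $n\ge3$ in characteristic zero, or for $n=2$ in
characteristic two. For standard facts about divisors, currents and
integral closures we refer to \cite{Laz}, \cite{De2} and \cite{HuS},
respectively.

\section{Notation and Basic Properties}

Let $S=K[X_0,\dots,X_n]$ be standard graded. For a finite set $\bbX$ of
$K$-rational points of $\bbP^n$, we denote its vanishing ideal by
$I_\bbX$ and its ideal sheaf by $\calI_\bbX$. The symbolic power
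$I_\bbX^{(m)}$ is the saturation of $I_\bbX^m$. It is generated by the
forms which vanish to order at least $m$ at every point of $\bbX$. We put
$I_\emptyset=S$, but the letter $\bbX$ always denotes a non-empty set.
For a homogeneous ideal $I$, we let $I_{\le d}$ be the ideal generated by
its forms of degree at most $d$.

If $\bbX$ imposes independent conditions on forms of degree $d-1$, i.e.,
if $H^1(\calI_\bbX(d-1))=0$, then $I_\bbX$ is $d$-regular. In particular,
it is then generated in degrees $\le d$. This leads to a well-known
criterion (cf.~\cite{HH}).

\begin{lem}\label{lem:degree}
Suppose that $\bbX$ imposes independent conditions on forms of degree
$d-1$, and let $r\ge1$ and $j\ge0$. Then every form in $I_\bbX^{(r)}$ of
degree at least $rd+j$ lies in $\M^jI_\bbX^r$.
\end{lem}

\begin{proof}
By \cite[Theorem~1.1]{GGP}, the ideal $I_\bbX^r$ is $rd$-regular. Hence
it is generated in degrees $\le rd$ and agrees with its saturation in
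degrees $\ge rd$.
\end{proof}

\begin{defn}
A set $\bbX\subseteq\bbP^2$ is called a {\bf star configuration} if it
consists of the $\binom a2$ intersection points of $a\ge3$ lines, no
three of which are concurrent.
\end{defn}

The next two cases are known (cf.~\cite{HH}). We include the short proof,
as they are the exceptions in Theorem~\ref{thm:main}.

\begin{prop}\label{prop:star}
Let $\bbX\subseteq\bbP^2$ be collinear or a star configuration, and let
$I=I_\bbX$. For all $r\ge1$, we have $I^{(2r)}\subseteq\M^rI^r$ and
$I^{(2r-1)}\subseteq\M^{r-1}I^r$, but $I^{(2r-1)}\not\subseteq\M^rI^r$.
\end{prop}

\begin{proof}
If $\bbX$ is collinear, then $I$ is a complete intersection containing a
linear form. Thus $I^{(m)}=I^m$, and the claims follow.

Let $\bbX$ be the star configuration of $F=\ell_1\cdots\ell_a$. The forms
$F/(\ell_i\ell_j)$ show that $\bbX$ imposes independent conditions in
degree $a-2$. By B\'ezout's theorem, a form in $I^{(m)}$ of degree less
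than $m(a-1)$ is divisible by $F$. By induction on $r$, the non-zero
forms in $I^{(2r)}$ therefore have degree $\ge ra$, and those in
$I^{(2r-1)}$ have degree $\ge ra-1$. Now Lemma~\ref{lem:degree} yields
both containments. The form $F^r/\ell_1\in I^{(2r-1)}$ has degree $ra-1$,
whereas $\M^rI^r$ is generated in degree $ra$.
\end{proof}

\section{Counterexamples in Positive Characteristic}

In this section $K$ contains a finite field $\bbF_q$, and $n\ge2$. We let
\[
Q=(1:0:\dots:0),\qquad \bbX=\bbP^n(\bbF_q)\setminus\{Q\},\qquad
I=I_\bbX,\qquad e=n(q-1).
\]
The following facts about $\bbX$ go back to \cite{HS} and \cite{DHN}.

\begin{lem}\label{lem:Fq}
\begin{enumerate}
\item Every form in $I$ of degree $\le e$ vanishes at $Q$.
\item The set $\bbX$ imposes independent conditions on forms of degree $e$.
\item Every non-zero form in $I^{(m)}$ has degree at least $qm$.
\end{enumerate}
\end{lem}

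\begin{proof}
(a)\ After multiplying by a power of $X_0$, we may assume that the form
$G\in I$ has degree $e$. Since $e<(n+1)(q-1)$, every monomial of $G$ has
an exponent smaller than $q-1$. Hence
$\sum_{x\in\bbF_q^{n+1}}G(x)=0$. As $G$ vanishes on $\bbX$ and $q-1$
divides $e$, this sum equals $-G(1,0,\dots,0)$.

(b)\ For $P\in\bbP^n(\bbF_q)$, choose linear forms $\ell_1,\dots,\ell_n$
over $\bbF_q$ which define $P$, and let $\chi_P=\prod_i(1-\ell_i^{q-1})$.
On $\bbF_q^{n+1}$ this is the characteristic function of the line
corresponding to $P$. For $P\in\bbX$, the degree of each monomial of
$\chi_P-\chi_Q$ is a positive multiple of $q-1$ and at most $e$.
Multiplying a monomial by $X_i^{q-1}$, where $X_i$ divides it, does not
change its values on $\bbF_q^{n+1}$. In this way we get a form of degree
$e$ which is non-zero at $P$ and vanishes on $\bbX\setminus\{P\}$.

(c)\ The points of $\bbX$ with $X_n\ne0$ are defined by the complete
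intersection ideal $J=\langle X_i^q-X_iX_n^{q-1}\mid 0\le i<n\rangle$.
Thus $I^{(m)}\subseteq J^{(m)}=J^m$.
\end{proof}

\begin{thm}\label{thm:charp}
Let $r\ge1$ be such that $q^{n-1}$ divides $nr-n+1$, and let $j\ge0$.
Then we have
\[
I^{(nr-n+1)}\subseteq\M^jI^r
\quad\text{if and only if}\quad j\le(r-q)(n-1).
\]
\end{thm}

\begin{proof}
Let $m=nr-n+1$. Notice that $m\ge r$ and
\[
qm=r(e+1)+(r-q)(n-1).
\]
For $j\le(r-q)(n-1)$, the containment therefore follows from
Lemma~\ref{lem:degree} and Lemma~\ref{lem:Fq}(b),(c).

For the converse, consider the form
\[
F=\prod_{c\in\bbF_q^n}(X_0+c_1X_1+\cdots+c_nX_n).
\]
At each point of $\bbX$, exactly $q^{n-1}$ of its factors vanish. Writing
$m=kq^{n-1}$, we get $F^k\in I^{(m)}$. Now substitute
$X_1=\cdots=X_n=0$. Then $F^k$ becomes $X_0^{qm}$, while $\M^jI^r$ is
mapped into $\langle X_0^{j+r(e+1)}\rangle$ by Lemma~\ref{lem:Fq}(a).
Hence $F^k\in\M^jI^r$ implies $j\le qm-r(e+1)=(r-q)(n-1)$.
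\end{proof}

\begin{cor}\label{cor:charp}
Let $K$ be a field of characteristic $p>0$, and let $h\ge2$ be prime
to~$p$. Then there is a finite set of points in $\bbP^h$ whose vanishing
ideal violates {\rm(H2)} for infinitely many $r$. In particular, the
stable Harbourne--Huneke conjecture is false over every field of positive
characteristic.
\end{cor}

\begin{proof}
Take $n=h$ and $q=p$. The congruence $hr\equiv h-1\pmod{q^{h-1}}$ has
infinitely many positive solutions, and $(r-1)(h-1)>(r-q)(h-1)$.
\end{proof}

The exponent in (H2) is missed by $(q-1)(h-1)$. Thus, over
$\overline{\bbF}_p$, the conjecture cannot be repaired by lowering this
exponent by a constant depending only on $h$ and $p$. On the other hand,
$qnr=r(e+1)+r(n-1)$, so these ideals satisfy (H1) for every $r$.

\begin{exam}\label{ex:char3}
Let $n=2$ and $q=3$. Then $\bbX$ is the set of triple points of the nine
lines defined by $F$, and $I$ has a minimal generator of degree five. For
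$r\equiv2\pmod3$, the form $F^{(2r-1)/3}\in I^{(2r-1)}$ has degree $6r-3$
and does not vanish at $Q$. Every form in $\M^{r-2}I^r$ which does not
vanish at $Q$ has degree at least $6r-2$.
\end{exam}

\section{Differential Forms and the Degrees of Generators}

From now on we let $K=\bbC$ and $n=2$, unless stated otherwise. We fix a
finite set $\bbX\subseteq\bbP^2$ and write $I=I_\bbX$. Let
$\pi:Y\to\bbP^2$ be the blow-up of $\bbX$, let $H$ be the pull-back of
the class of a line, and let $E=\sum_{P\in\bbX}E_P$ be the exceptional
divisor.

By a \emph{current} we mean a closed positive $(1,1)$-current $T$ on a
smooth projective surface. An effective $\bbQ$-divisor is identified with
its current of integration. We write $\nu(T,P)$ for the Lelong number at
a point $P$, $\nu(T,C)$ for the generic Lelong number along an
irreducible curve $C$, and $\calJ(T)$ for the multiplier ideal sheaf. For
a divisor, these are the multiplicity, the coefficient and the usual
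multiplier ideal. We use the following results (see \cite{De2}, and
\cite{De1} for (C2)).

\begin{itemize}
\item[(C1)] (Siu) For $c>0$, the set $\{P\mid\nu(T,P)\ge c\}$ is a proper
Zariski closed subset, and $T-\nu(T,C)C$ is again a current. For a
current $T$ on $\bbP^2$, we have $\nu(\pi^*T,E_P)=\nu(T,P)\le\deg(T)$.

\item[(C2)] (Demailly) If $\nu(T,C)=0$, then the class of $T$ satisfies
$T\cdot C\ge0$.

\item[(C3)] (Skoda) The ideal $\calJ(T)$ is trivial at $P$ if
$\nu(T,P)<1$, and non-trivial at $P$ if $\nu(T,P)\ge2$.

\item[(C4)] (Nadel) On $\bbP^2$, we have $H^1(\calJ(T)(k))=0$ for
$k>\deg(T)-3$.

\item[(C5)] (Hard Lefschetz, \cite[Theorem~0.1]{DPS}) If a current $T$ on
$Y$ represents the first Chern class of a line bundle $L$, then the cup
product with a K\"ahler class defines a surjection
\[
H^0(\Omega^1_Y\otimes L\otimes\calJ(T))\longrightarrow
H^1(\Omega^2_Y\otimes L\otimes\calJ(T)).
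\]
\end{itemize}

\begin{defn}
\begin{enumerate}
\item A current $T$ on $\bbP^2$ is called an {\bf $\bbX$-current} if
$\nu(T,P)\ge2$ for all $P\in\bbX$.
\item A form $F_T$ with $\dv(F_T)=\sum_C\lfloor\nu(T,C)\rfloor C$ is
called the {\bf integral part} of~$T$. It is unique up to a scalar.
\item For an $\bbX$-current $T$, we let
\[
T'=T-\dv(F_T),\qquad \bbX'=\bbX\setminus\calZ(F_T),\qquad
J_T=F_T\cdot I_{\bbX'}\subseteq I.
\]
\end{enumerate}
\end{defn}

The current $T'$ has integral part $1$, and its Lelong numbers are at
least two on~$\bbX'$. Splitting off $F_T$ and applying Nadel's theorem,
as in the proof of \cite[Theorem~1.5]{BHM}, we get a first bound.

\begin{lem}\label{lem:nadel}
Let $T$ be an $\bbX$-current, and let $a=\lfloor\deg(T)\rfloor$.
\begin{enumerate}
\item We have $H^1(\widetilde{J_T}(a-2))=0$. If $\bbX'\ne\emptyset$, then
$J_T$ is $(a-1)$-regular.
\item We have $J_T\subseteq I_{\le a-1}$.
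\end{enumerate}
\end{lem}

\begin{proof}
(a)\ Let $a'=a-\deg(F_T)$. By (C1) and (C3), the sheaf $\calJ(T')$ is
contained in $\calI_{\bbX'}$ and has finite colength. Hence (C4) gives
$H^1(\calI_{\bbX'}(a'-2))=0$, and both claims follow.

(b)\ By (a), only the case $\bbX'=\emptyset$ and $\deg(F_T)=a$ remains.
Then $\deg(T')<1$, so $F_T$ is singular at every point of $\bbX$. Thus
the partial derivatives of $F_T$ lie in $I$, and Euler's relation yields
$F_T\in I_{\le a-1}$.
\end{proof}

To improve this bound, we use the contraction $\gamma$ of differential
forms with the Euler derivation. It is given by $\gamma(dX_i)=X_i$. The
global sections of $\Omega^1_{\bbP^2}(a)$ are the 1-forms
$\omega=\sum_iG_i\,dX_i$ with $G_i\in S_{a-1}$ and $\gamma(\omega)=0$. We
call such a form {\bf radial} if $\pi^*\omega$ is a section of
$\Omega^1_Y(aH-2E)$. By Hartogs' theorem, every global section of this
sheaf comes from a radial form.

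The classical homotopy formula (see, for instance, the proof of
\cite[Proposition~2.4]{KLL}) gives $a\omega=\gamma(d\omega)$, and so it
recovers $\omega$ from the alternating part of its derivative. For radial
forms the symmetric part is more useful.

\begin{lem}\label{lem:radial}
Let $a\ge3$, and let $\omega=\sum_iG_i\,dX_i$ be a radial section of
$\Omega^1_{\bbP^2}(a)$. Then $G_0,G_1,G_2\in I_{\le a-2}$.
\end{lem}

\begin{proof}
Let $G_{ij}=\frac{\partial G_j}{\partial X_i}
+\frac{\partial G_i}{\partial X_j}\in S_{a-2}$. Differentiating
$\sum_iX_iG_i=0$ and using Euler's relation, we find
\[
\sum_{i=0}^2X_iG_{ij}=(a-1)G_j-G_j=(a-2)G_j.
\]
So it suffices to show that all $G_{ij}$ vanish at a given point
$P\in\bbX$. This condition is invariant under linear changes of
coordinates, and we may assume $P=(1:0:0)$.

Let $g_i=G_i(1,x,y)$. In the chart of $Y$ given by $y=xt$, we have
\[
\pi^*\omega=(g_1+tg_2)\,dx+xg_2\,dt,
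\]
and both coefficients are divisible by $x^2$. Hence $g_1$ and $g_2$
vanish at $P$, and
\[
\tfrac{\partial g_1}{\partial x}(P)
+t\big(\tfrac{\partial g_1}{\partial y}
+\tfrac{\partial g_2}{\partial x}\big)(P)
+t^2\tfrac{\partial g_2}{\partial y}(P)=0
\]
for all $t$. Thus $G_{11}$, $G_{12}$ and $G_{22}$ vanish at $P$.
Moreover, $g_0=-xg_1-yg_2$ vanishes to order at least two at $P$, and
$\frac{\partial G_j}{\partial X_0}(P)=(a-1)G_j(P)=0$ for all $j$.
Therefore the forms $G_{0j}$ vanish at $P$ as well.
\end{proof}

\begin{prop}\label{prop:key}
Suppose that there is an $\bbX$-current $T$ whose degree is an integer
$a\ge3$ and whose integral part is $1$. Then $I$ is generated in degrees
$\le a-2$.
\end{prop}

\begin{proof}
Let $L=\calO_Y(aH-2E)$. Its class is represented by the current
$\widetilde T=\pi^*T-2E$. First we show that the cup product
\begin{equation}\label{eq:cup}
H\cup{}:\ H^0(\Omega^1_Y\otimes L)\longrightarrow
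H^1(\Omega^2_Y\otimes L)
\end{equation}
is surjective. Let $A=\sum_P\lfloor\nu(\widetilde T,E_P)\rfloor E_P$.
Since $F_T=1$, the subsheaf $\calJ(\widetilde T)$ of $\calO_Y(-A)$ has
finite colength by (C1) and (C3). The restriction of
$\Omega^2_Y\otimes L$ to $A$ has a filtration whose quotients are of the
form $\calO_{E_P}(1+j)$ with $j\ge0$, so its first cohomology vanishes.
Hence $H^1(\Omega^2_Y\otimes L\otimes\calJ(\widetilde T))$ maps onto
$H^1(\Omega^2_Y\otimes L)$. By (C5), the cup product with the ample class
\[
tH-E=(t-\tfrac a2)H+\tfrac12c_1(L),\qquad t\gg0,
\]
maps $H^0(\Omega^1_Y\otimes L)$ onto $H^1(\Omega^2_Y\otimes L)$. The cup
product with $c_1(L)$ is zero on this space. Indeed, if
$\nabla'+\bar\partial$ is the Chern connection of a smooth metric on $L$
and $\Theta$ is its curvature, then a holomorphic section $\alpha$
satisfies $\Theta\wedge\alpha=\bar\partial(\nabla'\alpha)$. Thus
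\eqref{eq:cup} is surjective.

Next we pull back the Koszul complex of $\gamma$ to $Y$ and twist it by
$aH-E$. Since $\Omega^2_Y=(\pi^*\Omega^2_{\bbP^2})(E)$, we get the exact
sequence
\[
0\longrightarrow\Omega^2_Y\otimes L\longrightarrow
{\textstyle\bigwedge^2}S_1\otimes\calO_Y((a-2)H-E)
\stackrel{\gamma}{\longrightarrow}
(\pi^*\Omega^1_{\bbP^2})(aH-E)\longrightarrow0.
\]
The global sections of the last term are the forms
$\omega=\sum_iG_i\,dX_i$ with $G_i\in I_{a-1}$ and $\gamma(\omega)=0$.
They include the radial forms. On the open set $X_i\ne0$, such a form
lifts to $(dX_i/X_i)\wedge\omega$. So the connecting homomorphism sends
$\omega$ to the class of the cocycle $d\log(X_j/X_i)\wedge\omega$. On
radial forms this is the map \eqref{eq:cup}, up to a non-zero scalar. As
that map is surjective, every $\omega$ can be written as
\[
\omega=\alpha+\gamma(\eta),
\]
where $\alpha$ is radial and $\eta$ is a 2-form with coefficients in
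$I_{a-2}$. By Lemma~\ref{lem:radial}, all coefficients of $\omega$ lie
in $I_{\le a-2}$.

Now let $U_1,\dots,U_u$ be a minimal homogeneous system of generators of
$I$. By Lemma~\ref{lem:nadel}(a), the ideal $I$ is $(a-1)$-regular. So
the $U_k$ have degree $\le a-1$, and their syzygies are generated in
degrees $\le a$. Suppose that $\deg(U_1)=a-1$. As $u\ge2$, the form $U_1$
occurs in some syzygy, and hence in a generating syzygy
$\sum_kA_kU_k=0$. All $A_k$ lie in $\M$. Thus this syzygy has degree $a$,
and $A_1$ is a non-zero linear form. Write $A_k=\sum_iX_iA_{ki}$ with
forms $A_{ki}$, and let $G_i=\sum_kA_{ki}U_k$. Then $\sum_iX_iG_i=0$, and
so all $G_i$ lie in $I_{\le a-2}$. Since some $A_{1i}$ is a non-zero
constant, this contradicts the minimality of $U_1,\dots,U_u$.
\end{proof}

The bound is sharp, and it does not carry over to positive
characteristic.

\begin{exam}\label{ex:hesse}
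The dual Hesse configuration $\bbY$ consists of the twelve triple points
of the nine lines defined by
$F=(X_0^3-X_1^3)(X_1^3-X_2^3)(X_2^3-X_0^3)$. The divisor $\frac23\dv(F)$
is a $\bbY$-current of degree six with integral part $1$, and $I_\bbY$ is
generated by the three quartics
\[
X_0(X_1^3-X_2^3),\qquad X_1(X_2^3-X_0^3),\qquad X_2(X_0^3-X_1^3).
\]
In Example~\ref{ex:char3}, the divisor $\frac23\dv(F)$ has the same
degree, coefficients and multiplicities, but a generator of degree five
is needed.
\end{exam}

Now we allow an arbitrary integral part.

\begin{prop}\label{prop:current}
Suppose that $\bbX$ is not a star configuration, and let $T$ be an
$\bbX$-current whose degree is an integer $a\ge3$. Then we have
$J_T\subseteq I_{\le a-2}$.
\end{prop}

\begin{proof}
Let $F=F_T$ and $a'=a-\deg(F)$. We begin with two remarks. Let $P\ne Q$
be points on a line $\ell$, and let $c=\nu(T',\ell)<1$. Applying (C2) to
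the strict transforms of $T'-c\ell$ and $\ell$ on the blow-up of $P$ and
$Q$, we get
\begin{equation}\label{eq:bezout}
\nu(T',P)+\nu(T',Q)\le a'+c<a'+1.
\end{equation}
Secondly, the singular points of an irreducible plane curve of degree
$b\ge2$ impose independent conditions on forms of degree $b-3$, because
the adjoint conditions are independent in this degree
(see \cite[Appendix~A]{ACGH}). Hence their vanishing ideal is generated
in degrees $\le b-2$. We distinguish four cases.

\medskip\noindent
{\bf Case (a)}: Suppose that $\bbX'\ne\emptyset$. Then $a'\ge2$. If
$a'\ge3$, we apply Proposition~\ref{prop:key} to $\bbX'$ and $T'$. If
$a'=2$ and $P\in\bbX'$, then \eqref{eq:bezout} gives $\nu(T',Q)<1$ for
all $Q\ne P$. So $\bbX'=\{P\}$, and $F$ is singular at all other points
of $\bbX$. The ideals $\frac{\partial F}{\partial X_i}I_{\{P\}}$ are
therefore contained in $I$, and they are generated in degree $a-2$. Since
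$\deg(F)\ge1$, their sum contains $J_T$ by Euler's relation.

\medskip\noindent
{\bf Case (b)}: Suppose that $\bbX'=\emptyset$ and $a'\ge2$. Then
$J_T=\langle F\rangle$ and $\deg(F)\le a-2$.

\medskip\noindent
{\bf Case (c)}: Suppose that $\bbX'=\emptyset$ and $a'=1$. By
\eqref{eq:bezout}, there is a point $P\in\bbX$ such that $F$ is singular
at all points of $\bbX\setminus\{P\}$. If $F$ is reducible, write
$F=F_1F_2$ with non-constant factors and $F_1(P)=0$. Then the forms
$F_1\frac{\partial F_2}{\partial X_i}$ lie in $I_{a-2}$, and Euler's
relation gives $F\in I_{\le a-2}$. If $F$ is irreducible, its singular
points impose independent conditions in degree $a-4$. Hence $\bbX$
imposes independent conditions in degree $a-3$, and $I=I_{\le a-2}$.

\medskip\noindent
{\bf Case (d)}: Suppose that $\bbX'=\emptyset$ and $a'=0$. Then $F$ is
singular at every point of $\bbX$. If $F=F_1F_2$, where $F_2$ is
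irreducible of degree at least two with singular locus $\Sigma$, then
$F\in F_1I_\Sigma\subseteq I_{\le a-2}$. Otherwise,
$F=\ell_1\cdots\ell_a$ is a product of linear forms, and we are done if
$F/(\ell_i\ell_j)\in I$ for some $i\ne j$. If there is no such pair, then
for all $i\ne j$ some point of $\bbX$ lies on $\ell_i$ and $\ell_j$ and
on no other $\ell_k$. As $a\ge3$, the lines are then distinct, no three
of them are concurrent, and $\bbX$ is their star configuration. This was
excluded.
\end{proof}

\section{The Ideal of the Negative Part}

Let $a\ge3$ be an integer such that the class $L=aH-2E$ is
pseudo-effective, and let $L=L_++N$ be its Zariski decomposition. Thus
$L_+$ is nef, $N$ is an effective $\bbQ$-divisor whose components have a
negative definite intersection matrix, and $L_+$ is orthogonal to these
components. Let $F_N$ be a form with $\dv(F_N)=\lfloor\pi_*N\rfloor$, and
let
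\[
J_N=F_N\cdot I_{\bbX\setminus\calZ(F_N)}\subseteq I.
\]
The push-forward of a current in the class $\delta H-2E$ is an
$\bbX$-current of degree $\delta$. However, it can happen that all
currents in the class $L$ have a larger integral part than $N$. So the
next result does not follow at once from Proposition~\ref{prop:current}.

\begin{prop}\label{prop:negative}
If $\bbX$ is not a star configuration, then $J_N\subseteq I_{\le a-2}$.
\end{prop}

\begin{proof}
Let $R$ be a current in the nef class $L_+$. If $\pi_*(N+R)$ has the
integral part $F_N$, the claim follows from
Proposition~\ref{prop:current}. This is the case if $\nu(R,C)=0$ for all
curves $C$. It can also be arranged if $L_+^2>0$, because by Kodaira's
lemma a nef and big class contains effective $\bbQ$-divisors with
arbitrarily small coefficients.

So we may assume that $L_+^2=0$ and that $L_+-c_0C_0$ is pseudo-effective
for some curve $C_0$ and some rational $c_0>0$. Let $L_+'+N'$ be the
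Zariski decomposition of this class. Then $L_+\cdot L_+'=0$, so $L_+'$ is
proportional to $L_+$ by the Hodge index theorem. Hence a positive
multiple of $L_+$ is numerically equivalent to $c_0C_0+N'$. All
components of this divisor are orthogonal to $L_+$, and thus each of its
connected parts has square zero and is again proportional to $L_+$.
Altogether, there is a non-zero effective $\bbQ$-divisor $C\equiv L_+$
which has connected support and is orthogonal to each of its components.

For $0\le s\le1$, we let $\Delta_s=N+sC$ and
\[
\calE_s=\pi^*(\Omega^1_{\bbP^2}(2))\otimes
\calO_Y(K_Y+L-\lfloor\Delta_s\rfloor)
=\pi^*(\Omega^1_{\bbP^2}(a-1))\otimes\calO_Y(-E-\lfloor\Delta_s\rfloor).
\]

\medskip\noindent
{\bf Step 1}: {\it The map $H^1(\calE_1)\to H^1(\calE_0)$ is surjective.}

Let $0<s\le1$ be one of the finitely many values at which
$\lfloor\Delta_s\rfloor$ jumps. The jump is the reduced curve $B$ formed
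by those components of $C$ whose coefficient in $\Delta_s$ is an integer.
For small $\varepsilon>0$, the adjunction formula gives
\[
\calE_{s-\varepsilon}/\calE_s\cong
\pi^*(\Omega^1_{\bbP^2}(2))\otimes\omega_B\otimes\calN,
\qquad\text{where}\quad \calN=\calO_B(L-\lfloor\Delta_s\rfloor).
\]
It suffices to show that the first cohomology of this sheaf vanishes.
Suppose that it does not. The dual of $\Omega^1_{\bbP^2}(2)$ is
$\Omega^1_{\bbP^2}(1)$. So Serre duality yields a non-zero triple
$\psi=(\psi_0,\psi_1,\psi_2)$ of sections of $\calN^{-1}$ with
$\sum_iX_i\psi_i=0$.

We have $L-\lfloor\Delta_s\rfloor\equiv\{\Delta_s\}+(1-s)C$, and the
fractional part $\{\Delta_s\}$ contains no component of $B$. Hence
$\calN$ has degree $\{\Delta_s\}\cdot B_i\ge0$ on each irreducible
component $B_i$ of $B$. If $\psi$ is non-zero on $B_i$, then $\calN$ is
trivial on $B_i$, the triple $\psi$ vanishes nowhere on $B_i$, and
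$(\psi_0:\psi_1:\psi_2)$ is constant on $B_i$. The same then holds on
every component of $B$ which meets $B_i$. Thus $B$ has a connected
component $B'$ which is disjoint from $\{\Delta_s\}$ and which $\pi$ maps
into a line $\ell$. Every component of $C$ outside $B$ occurs in
$\{\Delta_s\}$. As $\Supp(C)$ is connected, we get $B'=\Supp(C)$.

Consequently, $\pi_*C=c\ell$, and $c>0$ because $C^2=0$. Write
$C\equiv cH-\sum_P\mu_PE_P$, where $\mu_P=C\cdot E_P$. We have $\mu_P=0$
if $E_P$ is a component of $C$ or if $P\notin\ell$, and $\mu_P=c$
otherwise. Since $C^2=0$, the second case occurs exactly once. This gives
$0=L\cdot C=c(a-2)$, in contradiction to $a\ge3$.

\medskip\noindent
{\bf Step 2}: {\it For the $\bbX$-current $T=\pi_*\Delta_1$, we have
$(J_N)_{a-1}=S_1(J_N)_{a-2}+(J_T)_{a-1}$.}

Clearly, $J_T\subseteq J_N$. For an ideal sheaf $\mathfrak a$ on
$\bbP^2$, we write
$V(\mathfrak a)=H^1(\Omega^1_{\bbP^2}(a-1)\otimes\mathfrak a)$. Let
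$\mathfrak a_s=\pi_*\calO_Y(-E-\lfloor\Delta_s\rfloor)$. Then the
inclusions $\mathfrak a_0\subseteq\widetilde{J_N}$ and
$\mathfrak a_1\subseteq\widetilde{J_T}$ have finite colength. The Leray
spectral sequence yields natural injections
$V(\mathfrak a_s)\to H^1(\calE_s)$.

For $s=1$ this injection is bijective. To see this, let $t_P$ be the
coefficient of $E_P$ in $\Delta_1$. From $\Delta_1\cdot E_P=2$ we get
$\nu(T,P)=2+t_P$, and hence $\mult_P(F_T)\le2+\lfloor t_P\rfloor$.
Therefore
\[
(-E-\lfloor\Delta_1\rfloor)\cdot E_P
=1+\lfloor t_P\rfloor-\mult_P(F_T)\ge-1,
\]
and so $R^1\pi_*\calE_1=0$.

Now Step~1 shows that $V(\mathfrak a_1)\to V(\mathfrak a_0)$ is
surjective. Since $V(\mathfrak a_0)$ maps onto $V(\widetilde{J_N})$, the
map $V(\widetilde{J_T})\to V(\widetilde{J_N})$ is surjective, too. For a
saturated ideal $J$, the Euler sequence gives a natural exact sequence
\[
0\longrightarrow J_{a-1}/S_1J_{a-2}\longrightarrow V(\widetilde J)
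\longrightarrow S_1\otimes H^1(\widetilde J(a-2)).
\]
For $J=J_T$, the last term vanishes by Lemma~\ref{lem:nadel}(a). This
completes Step~2.

\medskip
Finally, we check that $J_N$ is generated in degrees $\le a-1$. We have
$\deg(F_N)\le N\cdot H=a-C\cdot H<a$, which suffices if $F_N$ vanishes on
$\bbX$. Otherwise, we use that $L_++\frac12H$ is nef and big. As above,
this provides an $\bbX$-current of degree $a+\frac12$ with integral part
$F_N$, and Lemma~\ref{lem:nadel}(a) applies. By Step~2 and
Proposition~\ref{prop:current}, we conclude that
$J_N\subseteq(J_N)_{\le a-2}+J_T\subseteq I_{\le a-2}$.
\end{proof}

\section{The Conjecture for Subschemes of $\bbP^2$}

As in \cite{DFMS} and \cite{BHM}, we deduce containments from
inequalities for Rees valuations. Let $v$ be a discrete valuation which
is non-negative on $S$. For a non-zero ideal $J$, we let $v(J)$ be the
minimum of $v$ on $J$, and we put
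\[
\widehat v(I)=\inf_{m\ge1}\,v(I^{(m)})/m.
\]
The containment (H1) gives $2\widehat v(I)\ge v(\M I)$. What we need is
that this inequality is strict.

\begin{prop}\label{prop:strict}
Suppose that $\bbX$ is neither collinear nor a star configuration. If
$v(\M I)>0$, then we have $2\widehat v(I)>v(\M I)$.
\end{prop}

\begin{proof}
We may assume that $v(X_0)=v(\M)$. For a form $G\ne0$, we let
\[
w(G)=v(G/X_0^{\deg(G)})=v(G)-\deg(G)\,v(\M)\ge0.
\]
We extend $w$ linearly to $\bbQ$-divisors. For a homogeneous ideal $J$,
we let $w(J)$ be the minimum of $w$ on the forms in $J$. This number
depends only on the dehomogenization of $J$ with respect to $X_0$. In
particular, we have $w(I_\bbY^{(m)})=m\,w(I_\bbY)$ for every finite set
$\bbY$. If $v(\M)=0$, this gives $\widehat v(I)=v(I)>0$, and we are done.
So let us rescale $v$ such that $v(\M)=1$.

We note two consequences of these definitions. If $D$ is an effective
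$\bbQ$-divisor which is an $\bbX$-current, and if $\dv(F)\le D$, then
\begin{equation}\label{eq:w1}
w(F\cdot I_{\bbX\setminus\calZ(F)})
\le w(F)+\tfrac12\,w(D-\dv(F))\le w(D).
\end{equation}
Furthermore, for a non-zero homogeneous ideal $J\subseteq I_{\le d}$, we
have
\begin{equation}\label{eq:w2}
v(I)\le d+w(I_{\le d})\le d+w(J).
\end{equation}

Suppose that $2\widehat v(I)\le v(I)+1$. Choose forms $G_k\in I^{(m_k)}$
such that $v(G_k)/m_k$ converges to $\widehat v(I)$, and let
$D_k=\frac2{m_k}\dv(G_k)$ and $\delta_k=\deg(D_k)$. Each $D_k$ is an
$\bbX$-current, and $\delta_k+w(D_k)$ converges to $2\widehat v(I)$.
After passing to a subsequence, we may assume that
$a=\lfloor\delta_k\rfloor$ does not depend on $k$. By
Lemma~\ref{lem:nadel}(b), we have $J_{D_k}\subseteq I_{\le a-1}$. As
$\bbX$ is not collinear, this forces $a\ge3$. Together with \eqref{eq:w1}
and \eqref{eq:w2}, it also yields
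\[
2\widehat v(I)\le v(I)+1\le a+w(D_k)\le\delta_k+w(D_k).
\]
Hence $\delta_k$ converges to $a$, and $w(D_k)$ converges to
$2\widehat v(I)-a$.

The divisors $\pi^*D_k-2E$ are effective, and their classes converge to
$L=aH-2E$. So $L$ is pseudo-effective. Let $N$ be its negative part, with
components $N_i$, and let $A_k$ be the part of $\pi^*D_k-2E$ supported on
these components. Let $N^*$ be the rational combination of the $N_i$ with
$N^*\cdot N_i=H\cdot N_i$ for all $i$. Then we have
\[
(A_k-N-(\delta_k-a)N^*)\cdot N_i\le(L-N)\cdot N_i=0
\]
for all $i$. As the intersection matrix of the $N_i$ is negative
definite, it follows that $A_k\ge N+(\delta_k-a)N^*$. Thus, given a
rational $\varepsilon>0$, we have $\dv(F_N)\le(1+\varepsilon)D_k$ for
$k\gg0$. Now \eqref{eq:w1} gives $w(J_N)\le(1+\varepsilon)w(D_k)$, and in
the limit $w(J_N)\le2\widehat v(I)-a$. By
Proposition~\ref{prop:negative} and \eqref{eq:w2}, we obtain
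\[
v(I)\le a-2+w(J_N)\le2\widehat v(I)-2\le v(I)-1,
\]
a contradiction.
\end{proof}

\begin{thm}\label{thm:main}
Let $\bbX\subseteq\bbP^2_\bbC$ be a finite set, and let $I=I_\bbX$. The
following conditions are equivalent.
\begin{enumerate}
\item The set $\bbX$ is neither collinear nor a star configuration.
\item There are $\varepsilon>0$ and $r_0\ge1$ such that
$I^{(m)}\subseteq\M^rI^r$ for all $r\ge r_0$ and all
$m\ge(2-\varepsilon)r$.
\item We have $I^{(2r-1)}\subseteq\M^rI^r$ for some $r\ge1$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly, (b) implies (c), and (c) implies (a) by
Proposition~\ref{prop:star}. Assume~(a), and let $v_1,\dots,v_t$ be the
Rees valuations of $\M I$ (see \cite[Chapter~10]{HuS}). A polynomial $G$
lies in the integral closure $\overline{(\M I)^k}$ if and only if
$v_j(G)\ge k\,v_j(\M I)$ for all $j$. By Proposition~\ref{prop:strict},
there is an $\varepsilon>0$ with
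$(2-\varepsilon)\widehat v_j(I)>v_j(\M I)$ for all $j$. For $r\gg0$ and
$m\ge(2-\varepsilon)r$, we get
\[
v_j(I^{(m)})\ge m\,\widehat v_j(I)\ge(r+2)\,v_j(\M I)
\]
for all $j$. Hence $I^{(m)}\subseteq\overline{(\M I)^{r+2}}$. Since $S$
is regular of dimension three, the Brian\c{c}on--Skoda theorem
(see \cite[Chapter~13]{HuS}) says that
$\overline{(\M I)^{r+2}}\subseteq(\M I)^r$. This proves~(b).
\end{proof}

\begin{cor}\label{cor:main}
Let $K$ be a field of characteristic zero. Then every non-zero proper
homogeneous radical ideal $I$ of $K[X_0,X_1,X_2]$ satisfies the stable
Harbourne--Huneke conjecture.
\end{cor}

\begin{proof}
In characteristic zero, a base field extension preserves radical ideals,
big heights and symbolic powers, and it does not affect containments. As
$I$ is defined over a finitely generated subfield of $K$, which embeds in
$\bbC$, we may assume that $K=\bbC$.

If $h=1$, then $I$ is principal, and if $h=3$, then $I=\M$. In both cases
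(H1) and (H2) are equalities. If $h=2$, then $I=G\cdot I_\bbX$ for a
finite set $\bbX$ and a squarefree, possibly constant, form $G$ without
zeros in $\bbX$. Since $I^{(m)}=G^mI_\bbX^{(m)}$, it suffices to treat
$I_\bbX$. For this ideal the claim follows from
Proposition~\ref{prop:star} and Theorem~\ref{thm:main}.
\end{proof}

\end{document}
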